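\documentclass[12pt]{amsart}
\usepackage{amssymb}
\title{Which open abelian varieties are Jacobians?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\sn}[1]{|#1|_{1/2}}

\begin{document}

\begin{abstract}
We determine the image of the Torelli map of Fiore and Kriz on Riemann
surfaces without closed components, for every genus and every number of
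boundary circles. An open abelian variety is the Jacobian of such a surface
if and only if its holomorphic elements are determined by their boundary
forms, and those with integral periods have holomorphic exponentials. The
surface is then unique. The theory, including gluing, extends to arbitrary
polarizations of class $H^{1/2}$, where the same criterion yields exactly the
quasisymmetrically parametrized surfaces. The case of the disk characterizes
the universal Schottky locus of Nag and Sullivan.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this note is to solve the Schottky problem for Riemann surfaces
with parametrized boundary, or worldsheets. Fiore and Kriz \cite{FK} attach to
an analytically parametrized worldsheet an ``open abelian variety''. It
consists of a symplectic space $U$ which models harmonic $1$-forms, a positive
isotropic subspace $W\subset U_\C$ which models holomorphic $1$-forms, and data
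recording boundary values and integral periods. They prove that open abelian
varieties can be glued, and that the Jacobian is a map
\begin{equation}\label{eT}
T:\mathcal{C}\to\mathcal{J}
\end{equation}
from worldsheets to open abelian varieties which respects gluing. What is the
image of this map?

One necessary condition is easy to see. If a holomorphic form $w$ has integral
periods, then $\exp(2\pi i\int w)$ is a single-valued holomorphic function, so
its differential is again an element of $W$. This can be stated using only
boundary values and periods, and we call an open abelian variety with this
property \emph{exponential}. If the worldsheet has no closed components, its
Jacobian is also \emph{reduced}: a holomorphic form is determined by its
restriction to the boundary.

Our main result is that there are no other conditions. \emph{The map
\eqref{eT} is an equivalence between worldsheets without closed components and
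reduced exponential open abelian varieties.} We prove this without the
regularity hypotheses of \cite{FK}. Analytic functions are replaced by the
Sobolev space $H^{1/2}$, and $W$ is not required to be a smooth, or even
compact, perturbation of the standard polarization. The corresponding
worldsheets turn out to be exactly those with quasisymmetric parametrizations.

For the disk, the question goes back to Nag and Sullivan \cite[\S8]{NS}. They
embed the universal Teichm\"uller space in the space of polarizations of
$H^{1/2}$, and observe that the polarizations in the image are closed under
multiplication. They propose this as an integrability condition which singles
out the image, and outline an argument for the converse. We know of no earlier
complete proof; one is given in Corollary \ref{cNS}. Period maps for other
bordered surfaces were constructed by Radnell, Schippers and Staubach
\cite{RSS}, who prove injectivity in genus $0$, and by Schippers and Staubach
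\cite{SS} in every genus.

The closest results on recognizing a surface from boundary data concern the
Dirichlet-to-Neumann map of a smooth surface. It determines the conformal
structure \cite{LU,Be}, so for smooth boundary the uniqueness in our theorem
is essentially known. Such maps were characterized by Henkin and Michel
\cite{HM} in terms of several complex variables, and, for connected boundary,
by Belishev and Korikov \cite{BK} through seven conditions. Two of the seven
are relatives of the exponential condition, while others postulate an argument
principle and the existence of coordinates at boundary points. Unlike
\cite{BK}, we start from the Riemann bilinear relations, which are part of the
definition of an open abelian variety. We show that, together with the
exponential condition, they force all the local structure.

The difficulty is that $W$ is not even known in advance to contain a
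nonconstant bounded function. We obtain enough continuous functions from an
inequality of Bourgain--Brezis type \cite{BB}. For the standard polarization,
it is due to Da Lio, Rivi\`ere and Wettstein \cite{DRW}; we need it for every
polarization. Positivity then lets us construct the boundary values of an
Ahlfors map \cite{Ah} before there is any surface. The surface is recovered
from that map by symmetric functions, in the tradition of Wermer \cite{We}.

Two limits of the result should be stated. We work with groupoids, and do not
treat the holomorphic families which make $\mathcal{C}$ and $\mathcal{J}$ into
stacks. Also, we give no effective criterion for closed components, where the
question is the classical Schottky problem.

Section \ref{sb} introduces bounded open abelian varieties. Section \ref{sg}
extends gluing and the map $T$ to them. Section \ref{sw} proves the main
theorem. In Section \ref{sa}, we deduce its analytic version and treat the
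disk.

\section{Bounded open abelian varieties}\label{sb}

\begin{construction}
Let $\Gamma$ be a finite disjoint union of copies of $S^1$. Each is either
outbound ($\epsilon_j=1$, standard orientation) or inbound ($\epsilon_j=-1$,
opposite orientation). The circles are partitioned into open connected
components, which we call \emph{blocks}. Let $K$ be the space of complex
functions constant on each block. Let $H=H^{1/2}(\Gamma,\C)$ be the space of
$f\in L^2$ for which
$$\sn{f}^2=\sum_j\iint_{S^1\times S^1}
\frac{|f_j(x)-f_j(y)|^2}{|x-y|^2}<\infty.$$
Each summand is a constant multiple of the Dirichlet integral of the harmonic
extension of $f_j$ to the disk. We regard $H^*$ as a space of distributional
$1$-forms and write the pairing as $\int f\omega$. The map $d:H\to H^*$ is
bounded, and its image is the annihilator of the locally constant functions.
We use three standard facts.

(H1) Lipschitz functions operate on $H$, and
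$$\sn{fg}\le\|f\|_\infty\sn{g}+\|g\|_\infty\sn{f}.$$
A sequence bounded in $H$ and convergent in $L^2$ converges weakly in $H$.
Taking Fej\'er means, one obtains the Leibniz rule
$\int f\,d(gh)=\int fg\,dh+\int fh\,dg$ on $H\cap L^\infty$.

(H2) Points have zero capacity: there are smooth functions
$0\le\varphi_n\le1$, equal to $1$ near a given point, with supports shrinking
to it, which tend to $0$ in $H$. Hence the smooth functions vanishing near the
point are dense in $H$, a measure in $H^*$ has no atoms, and a function in $H$
of bounded variation is continuous.

(H3) An integer-valued $H^{1/2}$ function on an interval is constant.

Now let $V$ be the space of real branched functions $f=(f_j)$, locally of
class $H^{1/2}$, with $f_j(x+2\pi)=f_j(x)+\Delta_{f_j}$ and
$\sum\epsilon_j\Delta_{f_j}=0$ on each block, modulo $K_\R$. The
$\Delta_{f_j}$ are the \emph{degrees}, and $V_0=H_\R/K_\R$ is the subspace
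where they vanish. Order each block. The form of \cite[\S2]{FK} is
\begin{align*}
S(f,g)={}&\sum_j\epsilon_j\Big(\int_0^{2\pi}f_j\,dg_j-\Delta_{f_j}g_j(0)
-\tfrac12\Delta_{f_j}\Delta_{g_j}\Big)\\
&-\tfrac12\sum_{j<k}\epsilon_j\epsilon_k
(\Delta_{f_j}\Delta_{g_k}-\Delta_{g_j}\Delta_{f_k}).
\end{align*}
The point values cancel after an integration by parts, so $S$ extends
continuously to $V$, which it identifies with its dual. For $f\in V_0$ we have
$S(f,g)=\int f\,dg$.
\end{construction}

\begin{definition}
A \emph{frame} is an orthogonal sum of symplectic spaces
$U=\iota V\oplus V^\perp$, where $\iota V$ is a copy of $V$, and $V^\perp$ is
finite-dimensional with a given unimodular lattice $V^\perp_\Z$. A
\emph{polarization} is a closed isotropic subspace $W\subset U_\C$ such that
$$U_\C=W\oplus\overline W,\qquad iS(w,\overline w)>0
\quad\text{for }0\ne w\in W.$$
A \emph{bounded open abelian variety} is a frame with a polarization, subject
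to the identification \eqref{eid} below.
\end{definition}

Since $S$ identifies $\overline W$ with $W^*$, the form $iS(w,\overline w)$ is
given by a positive invertible operator. It is therefore comparable to
$\|w\|^2$.

Let $p:U\to V$ be the projection, and let $\beta(u)=d\,p(u)\in H^*$ be the
\emph{boundary form} of $u$. Then
\begin{equation}\label{ebeta}
S(\iota f,u)=\int f\,\beta(u)\qquad(f\in H,\ u\in U_\C).
\end{equation}
Let $V_{deg,\Z}$ consist of the functions with integral degrees, and
$V_{const,\Z}$ of the locally constant integer-valued functions. Put
$$U_\Z=\iota V_{deg,\Z}\oplus V^\perp_\Z,\qquad
\Lambda=\iota V_{const,\Z}\oplus V^\perp_\Z.$$
The \emph{period map} is the projection $\per:U\to\cP=U/\iota V_0$. The space
$\cP$ is finite-dimensional, and $\cP_\Z=\per(U_\Z)$ is a lattice in it. Call
$u\in U_\C$ \emph{integral} if $\per(u)\in\cP_\Z$, and \emph{continuous} if
$p(u)$ is continuous. For integral $u$,
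$$\e(u)=\exp(2\pi i\,p(u))$$
is a function on $\Gamma$, defined up to an invertible factor from $K$.

As in \cite{FK}, two choices $(\iota_k,V^\perp_{\Z,k})$, $k=1,2$, on the same
$(U,S)$ are identified if
\begin{equation}\label{eid}
V^\perp_{\Z,1}\subset\Lambda_2,\qquad
(\iota_1-\iota_2)V_{deg,\Z}\subset\Lambda_2.
\end{equation}

\begin{lemma}\label{lid}
Condition \eqref{eid} holds if and only if $\iota_1=\iota_2$ on $V_0$,
$U_{\Z,1}\subset U_{\Z,2}$, and $\e_1=\e_2$ on $U_{\Z,1}$. In that case
$U_{\Z,1}=U_{\Z,2}$.
\end{lemma}

\begin{proof}
By (H3), $\Lambda$ is the kernel of $\e$ on $U_\Z$. So the three conditions
give \eqref{eid} and $\Lambda_1\subset\Lambda_2$. By unimodularity,
$U_\Z=\{u\mid S(\Lambda,u)\subset\Z\}$, whence $U_{\Z,2}\subset U_{\Z,1}$.
Conversely, under \eqref{eid}, the map $\iota_1-\iota_2$ sends the vector
space $V_0$ into a discrete group, so it vanishes there. The other two
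conditions are immediate.
\end{proof}

The transformations used in \cite{FK} to change the ordering fix $V_0$ and
move elements of $V_{deg,\Z}$ by elements of $V_{const,\Z}$, so the ordering
plays no further role. Thus an \emph{isomorphism} is a bijection of circles,
respecting directions and blocks, together with a continuous symplectic
isomorphism which preserves $W$, $\iota|V_0$, $U_\Z$ and $\e$.

\begin{remark}\label{ran}
We call the open abelian varieties of \cite{FK} \emph{analytic}. They are
defined with real-analytic functions, and $W$ is required to be a smooth
perturbation of the standard polarization. In particular,
$iS(w,\overline w)$ is comparable to the square of the $H^{1/2}$ norm on $W$.
So the completion is a bounded open abelian variety. The original is recovered
from it as the set of $u$ with $p(u)$ real-analytic, and completion does not
change the sets of isomorphisms.
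\end{remark}

\section{Gluing and the Jacobian of a quasisymmetric worldsheet}\label{sg}

A \emph{quasisymmetric worldsheet} is a compact bordered Riemann surface
$\Sigma$ with an orientation preserving homeomorphism
$\phi:\Gamma\to\partial\Sigma$ which is quasisymmetric on each circle.
Extending $\phi$ quasiconformally over collars, we may view $\Sigma$ as an
analytic worldsheet $\Sigma_0$ with a Beltrami coefficient. To glue $\Sigma$,
one glues $\Sigma_0$ and keeps the coefficient (cf.\ \cite{RS}).

\begin{theorem}\label{tglue}
Direct sum and gluing extend to bounded open abelian varieties. The map $T$
extends to quasisymmetric worldsheets, and commutes with both operations up to
coherent natural isomorphisms.
\end{theorem}

The proof rests on two known lemmas. The first is linear K\"ahler reduction,
which takes the place of the index computation in \cite{FK}.

\begin{lemma}\label{lred}
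Let $U$ be a real Hilbert space, identified with its dual by a symplectic form
$S$, and let $W$ be a polarization. Let $I\subset U$ be closed and isotropic,
and put $W_I=W\cap I^\perp_\C$. Then
$I^\perp_\C=I_\C\oplus W_I\oplus\overline{W_I}$.
\end{lemma}

\begin{proof}
Let $J$ be the complex structure on $U$ which is $i$ on $W$. Then $S(Ju,v)$ is
an inner product defining the topology. The orthogonal complement of $I$ in
$I^\perp$ is $\{u\mid u,Ju\in I^\perp\}$. It is $J$-invariant, and its
complexification is $W_I\oplus\overline{W_I}$.
\end{proof}

\begin{lemma}[\cite{BA}, {\cite[Theorem 3.1]{NS}}]\label{lqs}
An orientation preserving homeomorphism $\phi$ of $S^1$ is quasisymmetric if
and only if, for some $c$, we have $\sn{\psi\circ\phi}\le c\sn{\psi}$ for all
continuous $\psi\in H^{1/2}$. Composition with $\phi$ then extends to an
automorphism of $H^{1/2}$.
\end{lemma}

\begin{proof}
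A quasisymmetric map extends quasiconformally to the disk, and so distorts
Dirichlet integrals by a bounded factor. Conversely, the modulus of the disk
with two marked arcs is the least Dirichlet integral of a continuous function
equal to $0$ on one arc and $1$ on the other. So the inequality bounds the
distortion of moduli from one side. Passing to the complementary arcs inverts
the modulus and gives the other side. Bounded distortion of moduli is
equivalent to quasisymmetry.
\end{proof}

We now define the Jacobian. Let $\mathcal L$ be the space of real $L^2$
$1$-forms on $\Sigma$, with $S(\alpha,\alpha')=\int\alpha\wedge\alpha'$,
polarized by the forms of type $(1,0)$. Let $Z(\Sigma)$ consist of the
differentials of Sobolev $H^1$ functions with zero trace. This subspace is
closed and isotropic, and $Z(\Sigma)^\perp$ is the space of closed forms. By
Lemma \ref{lred}, the holomorphic $L^2$ forms are a polarization $W$ of
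$$U=Z(\Sigma)^\perp/Z(\Sigma).$$
The blocks are the nonempty boundaries of the components of $\Sigma$. For
$f\in V_0$, let $\iota f$ be the differential of any extension of $f$. Let
$U_\Z$ consist of the classes with integral periods, and let $\e(\alpha)$ be
the trace of $\exp(2\pi i\int\alpha)$.

For an analytic worldsheet, these data are the completion of the Jacobian
constructed in \cite[\S4]{FK}, so they define a frame. All the data except $W$
are invariant under quasiconformal maps compatible with the parametrizations.
Hence we obtain a bounded open abelian variety $T(\Sigma)$ in general.

Next, let $Y$ be any bounded open abelian variety, with some inbound circles
paired with outbound ones. Let $I\subset\iota V_0$ be the image of the
functions which agree on paired circles and vanish on the others. It is closed
and isotropic. Put
$$U^\triangledown=I^\perp/I,\qquad W^\triangledown=W_I.$$
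Merge the blocks joined by a pair, and delete the paired circles and any empty
blocks. In degree $0$, define $\iota^\triangledown$ through extension by zero.
Let $U^\triangledown_\Z$ be the image of those $u\in U_\Z\cap I^\perp$ for
which some representative of $\e(u)$ agrees on paired circles, and let
$\e^\triangledown(u)$ be the restriction of that representative. This is the
gluing of \cite[\S3]{FK}, with the diagonal functions taken of degree $0$.

Suppose that $Y=T(\Sigma)$. The glued worldsheet $\Sigma^\triangledown$ has
the same space $\mathcal L$. An $H^1$ function on $\Sigma$ is $H^1$ on
$\Sigma^\triangledown$ exactly when its traces agree on paired circles, as one
checks on $\Sigma_0$. Hence $I=Z(\Sigma^\triangledown)/Z(\Sigma)$, which
identifies $U^\triangledown$, $W^\triangledown$ and $\iota^\triangledown$ with
the data of $\Sigma^\triangledown$. The same criterion, applied to
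$\exp(2\pi i\int\alpha)$, identifies $U^\triangledown_\Z$ and
$\e^\triangledown$. So $T(\Sigma)^\triangledown\cong T(\Sigma^\triangledown)$.

For general $Y$, the frame is determined up to isomorphism by $\Gamma$, the
blocks and $\dim V^\perp$. It is therefore the frame of some worldsheet, and
by the previous paragraph its gluing is again a frame. By Lemma \ref{lred},
$W^\triangledown$ is a polarization of it.

Finally, the coherence isomorphisms are the natural ones for direct sums and
for reduction in stages. They preserve frames because they do so for
worldsheets. The coherence diagrams commute for the reason given in \cite{FK}:
an isomorphism is determined by its effect on $W$, and all the maps involved
commute with the embeddings of the resulting $W$'s into the sum of the
original ones. This proves Theorem \ref{tglue}.

\section{The worldsheet of an open abelian variety}\label{sw}

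For a bounded open abelian variety $Y$, put
$$E=\{f\in H\mid\iota f\in W\},\qquad B=H\cap C^0(\Gamma),\qquad \A=E\cap B.$$
With the norm $\|f\|_\infty+\sn f$, the space $B$ is a Banach algebra in which
smooth functions are dense. Note that $E\cap\overline E=K$.

\begin{definition}
We call $Y$ \emph{reduced} if $\beta$ is injective on $W$. We call it
\emph{exponential} if, for every continuous integral $w\in W$, all
representatives of $\e(w)$ lie in $E$.
\end{definition}

\begin{theorem}\label{tmain}
The map $T$ is an equivalence from the groupoid of quasisymmetric worldsheets
without closed components to the groupoid of reduced exponential bounded open
abelian varieties.
\end{theorem}

The rest of the section is the proof. We may assume $\Gamma\ne\emptyset$.

The conditions are necessary. If $w$ is holomorphic and $\beta(w)=0$, a local
primitive of $w$ is constant on a boundary arc. So $w$ vanishes on every
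component with boundary. If $w$ is continuous and integral, then
$\exp(2\pi i\int w)$ is holomorphic and continuous up to the boundary, with
finite Dirichlet integral.

For the converse, write $Q(f)=i\int f\,d\overline f$. The letter $c$ denotes
positive constants depending on $Y$. The bilinear relations give
\begin{equation}\label{ebil}
\int f\,dg=0,\qquad \operatorname{dist}_H(f,K)^2\le c\,Q(f)
\qquad(f,g\in E).
\end{equation}

\begin{lemma}\label{lann}
The annihilator of $E$ in $H^*$ is $\Omega=\beta(W)$. It contains $dE$ as a
closed subspace of finite codimension. If $Y$ is reduced, then
$\per(W)=\cP_\C$.
\end{lemma}

\begin{proof}
By \eqref{ebeta}, $\beta(W)$ annihilates $E$. Conversely, a functional
annihilating $E$ defines a functional on $\iota H$ which vanishes on
$\iota H\cap W$. Extend it to $U_\C$ so that it vanishes on $W$. The extension
is continuous, since $\iota H$ is closed of finite codimension. So it equals
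$S(\cdot,w)$ with $w\in W^\perp=W$. The second claim holds because $\iota E$
has finite codimension in $W$, and $d$ has closed image and finite-dimensional
kernel. Finally, the $S$-annihilator of $W+\iota H$ is $W\cap\ker\beta$.
\end{proof}

\begin{lemma}\label{ldense}
We have $H=B+E$, and the annihilator of $\A$ in $B^*$ is $\Omega$. In
particular, $\A$ is dense in $E$ and separates the points of $\Gamma$.
\end{lemma}

\begin{proof}
Let $f\in E$ and $m=\|df\|_{B^*}$. By the Hahn--Banach theorem, $df=\mu+dv$,
where $\mu$ is a measure with $\|\mu\|\le m$, and $v\in H$ has $\sn v\le cm$.
The function $u=f-v\in H$ has $du=\mu$, so it is continuous. Subtracting one
of its values on each circle, we see that $|Q(u)|\le\|\mu\|^2$. Expanding
$Q(f-v)$ and using \eqref{ebil}, we get
$$\sn f^2\le c\,Q(f)\le c\,(m^2+m\sn f),$$
and so $\sn f\le cm$.

Thus the injection $\Omega\to B^*$ is bounded below on $dE$. Since $dE$ has
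finite codimension, it is bounded below on $\Omega$. It is the adjoint of
$B\to H/E$. By the closed range theorem, the latter map is onto, and the
annihilator of its kernel $\A$ is $\Omega$. Hence $\A$ and $E$ have the same
annihilator in $H^*$. Also, $\delta_x-\delta_y\notin\Omega$ for $x\ne y$, by
(H2).
\end{proof}

From now on, let $Y$ be reduced and exponential. For $f\in\A$ we have
$e^{tf}\in\A$ for all $t\in\C$. Differentiating twice gives $f^2\in\A$, so
\emph{$\A$ is a closed subalgebra of $B$}. By the last two lemmas, every
element of $\cP_\Z$ is $\per(w)$ for a continuous $w\in W$, and $\e(w)$ is
then a unit of $\A$.

For $\varphi\in H_\R$, there is a unique $w\in W$ with
$\re(2\pi iw)=\iota\varphi$. Its periods are real, and we put
$\ell(\varphi)=\per(w)$. This defines a continuous linear map
$\ell:H_\R\to\cP$ satisfying
\begin{equation}\label{eell}
\ker\ell=\re E,\qquad \ell(\log|\e(w)|)=\per(w)
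\end{equation}
for continuous integral $w\in W$. In particular, $\ell$ is onto. The set
$$\M=\{ge^h\mid g\in\A,\ h\in E,\ \re h\text{ continuous}\}$$
is closed under products.

\begin{lemma}\label{lmod}
We have $\M\subset E\cap L^\infty$. If $\varphi\in B$ is real and
$\ell(\varphi)\in\cP_\Z$, there is a function $G$ with $G,G^{-1}\in\M$ and
$|G|=e^\varphi$.
\end{lemma}

\begin{proof}
Let $ge^h\in\M$. A real functional on $B$ which annihilates $\re\A$ lies in
$\Omega$, so it annihilates $\re h$. Hence there are $h_n\in\A$ with
$\re h_n\to\re h$ in $B$. Since $\re:W\to U$ is a topological isomorphism, we
can add imaginary elements of $K$ so that $h_n\to h$ in $H$. The exponential
is bounded and Lipschitz on left half-planes. So $ge^{h_n}\in\A$ tends weakly
to $ge^h$ by (H1), and $ge^h\in E$.

Next, choose a continuous $w\in W$ with $\per(w)=\ell(\varphi)$. By
\eqref{eell}, $\varphi-\log|\e(w)|=\re h$ with $h\in E$. Take $G=\e(w)e^h$.
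\end{proof}

Let $R\subset B$ be the algebra of fractions $g/f$, where $f,g\in\A$ and $f$
has no zero on $\Gamma$.

\begin{lemma}\label{lfrac}
The algebra $R$ is uniformly dense in $C^0(\Gamma)$, and $\ell(\re R)=\cP$.
\end{lemma}

\begin{proof}
The first part is a variant of the Hartogs--Rosenthal argument. Suppose that a
measure $\mu\ne0$ annihilates $R$. Then so does $\A\mu$, and hence
$\A\mu\subset\Omega$. By (H2), $\mu$ has infinite support. Since $\A$ is a
unital algebra separating points, $\A\mu$ is infinite-dimensional. It
therefore contains some $dh\neq0$ with $h\in E$.

This $h$ has bounded variation, so $h\in\A$ and $h(\Gamma)$ has zero area. For
$\lambda\notin h(\Gamma)$ we have $(h-\lambda)^{-1}\in R$, so
$\int dh/(h-\lambda)=0$. Integrate this in $\lambda$ over a large disk
centered at $0$. The area integral of $(z-\lambda)^{-1}$ is $\pi\overline z$
for $z$ in the disk, so Fubini's theorem gives $\int\overline h\,dh=0$. By
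\eqref{ebil}, $dh=0$, a contradiction.

Let $\mathcal R$ be the closure of $R$ in $B$. We claim that if $h\in B$ and
$e^h\in\mathcal R$, then $h\in\mathcal R$. Choose $r\in R$ with
$\|h-r\|_\infty<1/2$. Then $s=e^{h-r}-1\in\mathcal R$ has $\|s\|_\infty<1$.
The power series of $\log(1+s)=h-r$ converges in $B$, because
$\sn{s^k}\le k\|s\|_\infty^{k-1}\sn s$. This proves the claim.

So $\mathcal R$ contains $2\pi i$ times the indicator of each circle. It also
contains $p(w)$ for every continuous integral $w\in W$ with zero degrees. The
periods of elements with zero degrees are spanned by $\per(V^\perp_\Z)$, and
$\A$ is dense in $E$. Hence the closure of $R$ in $H$ contains $p(w)$ for all
$w\in W$ with zero degrees.

Now apply Lemma \ref{lred} to the image $I$ of the real locally constant
functions. Here $I^\perp$ consists of the elements with zero degrees. So every
$\varphi\in H_\R$ is a locally constant function plus $\re p(w)$ for such a
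$w$. Thus $\re R$ is dense in $H_\R$, and $\ell(\re R)=\cP$.
\end{proof}

\begin{lemma}\label{lcover}
There is an $F\in\A$ which is an orientation preserving covering map
$\Gamma\to S^1$.
\end{lemma}

\begin{proof}
\emph{Step 1: a function of modulus one.} For each block, $R$ contains a
zero-free function with total winding number $1$ on that block. Its numerator
or its denominator has nonzero winding number there. Using the idempotents of
$K$, we obtain a zero-free $f_0\in\A$ with nonzero total winding number on
every block.

Choose $r_1,\dots,r_b\in R$ such that the $\ell(\re r_k)$ are a basis of
$\cP$, and let $f_1$ be a common denominator. After multiplying $f_1$ by a
high power of $f_0$, it too has nonzero winding number on every block. For
small $t\in\R^b$, the function $f^{(t)}=f_1(1+\sum t_kr_k)$ is a zero-free
element of $\A$ with the same winding numbers. The map
$t\mapsto\ell(\log|f^{(t)}|)$ has invertible derivative at $0$, so it takes a
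value in $\cP_\Z\otimes\mathbb Q$. Hence a positive power $f$ of some
$f^{(t)}$ has $\ell(\log|f|)\in\cP_\Z$.

Take $G$ as in Lemma \ref{lmod} with $|G|=|f|$, and put $F=fG^{-1}\in\M$. Then
$|F|=1$. If $\chi$ is the indicator of a block, then $\int\chi G\,dG^{-1}=0$
by \eqref{ebil}, so
$$\int\chi\overline F\,dF=\int\chi f^{-1}df\ne0.$$
Therefore $F$ is not constant on any block.

\emph{Step 2: $F$ is continuous and monotone.} For $\psi\in H\cap L^\infty$,
put $\sigma(\psi)=-i\int\psi\overline F\,dF$. For $g\in\M$ and $k\geq0$, the
Leibniz rule gives
$$0\le Q(F^kg)=Q(g)+k\,\sigma(|g|^2).$$
Letting $k\to\infty$, we find that $\sigma(|g|^2)\ge0$.

Fix $x\in\Gamma$. By (H2), there are real smooth functions $\nu_1,\dots,\nu_b$,
vanishing on an open arc $\gamma\ni x$, such that the $\ell(\nu_k)$ are a
basis of $\cP_\Z$. Let $\psi\ge0$ be smooth and supported in $\gamma$. For
$\varepsilon>0$, choose $\nu=\sum t_k\nu_k$ with $0\le t_k\le1$ so that
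$$\ell\big(\tfrac12\log(\psi+\varepsilon)+\nu\big)\in\cP_\Z.$$
By Lemma \ref{lmod}, the function
$(\psi+\varepsilon)e^{2\nu}=\psi+\varepsilon e^{2\nu}$ equals $|g|^2$ for some
$g\in\M$. Letting $\varepsilon\to0$, we obtain $\sigma(\psi)\ge0$. By a
partition of unity, $\sigma$ is given on smooth functions by a positive
measure.

Using Fej\'er means and (H1), we get $|\sigma(\psi)|\le\sigma(1)\|\psi\|_\infty$
for all $\psi\in H\cap L^\infty$. Taking $\psi=\varphi F$ with $\varphi$ smooth
shows that $dF$ is a measure. So $F$ is continuous, and $F\in\A$. Locally
$F=e^{i\theta}$, with $d\theta=\sigma\ge0$.

\emph{Step 3: $F$ is constant on no arc.} Otherwise, after a rotation, $F=1$ on
an arc. Let $N$ be the total degree of $F$, and put
$$s_n=\sum_{k=1}^n\frac1k,\qquad q_n(z)=\frac1{s_n}\sum_{k=1}^n\frac{z^k}k.$$
On $S^1$, the $q_n$ are bounded by $1$ and tend pointwise to the indicator of
$\{1\}$. But $q_n\circ F\in E$ and $Q(q_n\circ F)=2\pi N/s_n\to0$. By
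\eqref{ebil}, the indicator of $F^{-1}(1)$ lies in $K$. So $F=1$ on a whole
block, contrary to Step 1. Hence $\theta$ is strictly increasing along
$\Gamma$.
\end{proof}

\begin{lemma}\label{lsurf}
There are a compact bordered Riemann surface $\Sigma$ without closed
components and an orientation preserving homeomorphism
$\phi:\Gamma\to\partial\Sigma$ with the following properties. Every $h\in\A$
equals $\hat h\circ\phi$ for a function $\hat h$ continuous on $\Sigma$ and
holomorphic inside. The function $\hat F$ is a branched covering of the closed
disk, unbranched near the boundary.
\end{lemma}

\begin{proof}
Let $\cO$ be the disk algebra. For $h\in\A$ and $k\ge0$, \eqref{ebil} gives
$$\int_{S^1}\zeta^k\sum_{F(x)=\zeta}h(x)\,d\zeta=\int hF^k\,dF=0.$$
So the fibre sums of $h$, and of its powers, lie in $\cO$. By Newton's
identities,
$$P_h(\zeta,t)=\prod_{F(x)=\zeta}(t-h(x))$$
is a monic polynomial of degree $N$ in $\cO[t]$. Put
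$L_{g,h}=-\frac{\partial}{\partial s}P_{g+sh}|_{s=0}\in\cO[t]$. With a prime
denoting $\partial/\partial t$, we have on $\Gamma$
\begin{equation}\label{elag}
h\,P_g'(F,g)=L_{g,h}(F,g)\qquad(g,h\in\A).
\end{equation}

Fix $g\in\A$ which is injective on one fibre of $F$. The discriminant of $P_g$
is a nonzero element of $\cO$. Let $X$ be the normalization of the curve
$P_g(\zeta,t)=0$ over the open disk. It is a Riemann surface, possibly
disconnected, on which $\zeta$ defines a proper map $\varpi$ of degree $N$ to
the open disk.

Let $\mathbb K$ be the fraction field of $\cO$, and put
$\mathbb L=\mathbb K[t]/(P_g)$. This algebra embeds in the meromorphic
functions on $X$. Nonzero elements of $\cO$ are nonzero almost everywhere on
$S^1$, so $g$ is injective on almost every fibre. Hence $\zeta\mapsto F$,
$t\mapsto g$ also embeds $\mathbb L$ in the functions defined on almost every
fibre of $F$. The image contains $\A$ by \eqref{elag}, since $P_g'$ is
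invertible in $\mathbb L$.

Comparing the two embeddings, we obtain a homomorphism $h\mapsto\hat h$ from
$\A$ to the meromorphic functions on $X$. It sends $F$ to $\varpi$ and
preserves all the identities \eqref{elag}. In either embedding, the
characteristic polynomial of an element of $\mathbb L$ is a product over the
fibre, so
\begin{equation}\label{echar}
P_h(\zeta,t)=\prod_{\varpi(y)=\zeta}(t-\hat h(y)),
\end{equation}
with multiplicities. In particular, $\hat h$ is bounded, hence holomorphic.

Given $\zeta_0\in S^1$, choose $h\in\A$ injective on $F^{-1}(\zeta_0)$. Near
$\zeta_0$ in the closed disk, $P_h$ has $N$ distinct continuous roots
$t_k(\zeta)$. By \eqref{echar}, $X$ has $N$ unbranched sheets there, with
$\hat h=t_k\circ\varpi$ on the $k$th. By compactness of $S^1$, $\varpi$ is
unbranched over an annulus $r<|\zeta|<1$. So $X$ is the interior of a compact
bordered surface $\Sigma$, to which $\varpi$ extends as required.

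For any $f\in\A$, \eqref{elag} gives
$$\hat f=L_{h,f}(\zeta,t_k(\zeta))/P_h'(\zeta,t_k(\zeta))$$
on the $k$th sheet. So $\hat f$ extends continuously to the boundary. Its value
over $\zeta\in S^1$ is $f(x)$, where $x$ is the point with $F(x)=\zeta$ and
$h(x)=t_k(\zeta)$. As $\A$ separates points, $x$ does not depend on the choice
of $h$. This defines a continuous map $\partial\Sigma\to\Gamma$ over $S^1$,
bijective on each fibre. Let $\phi$ be its inverse.
\end{proof}

\begin{lemma}
The map $\phi$ is quasisymmetric.
\end{lemma}

\begin{proof}
For a polynomial $q$, we have $Q(q\circ F)=NQ(q)$. Writing a trigonometric
polynomial as $\psi=q_1+\overline{q_2}$, we obtain
$\sn{\psi\circ F}\le c\sn\psi$ from \eqref{ebil}. By Fej\'er means and Fatou's
lemma, this holds for all continuous $\psi\in H^{1/2}(S^1)$. If $\psi$ is
supported in a fixed proper closed arc, then $\psi\circ F$ vanishes on a fixed
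arc of each circle, so its full norm is bounded by $c\sn\psi$.

Take a finite smooth partition of unity $\rho_k$ on $\partial\Sigma$, supported
in small closed arcs. For continuous $\psi\in H^{1/2}(\partial\Sigma)$, push
$\rho_k\psi$ forward by $\hat F$ to a function $\psi_k$ on $S^1$. Then
$(\rho_k\psi)\circ\phi=\chi_k\cdot(\psi_k\circ F)$, where $\chi_k$ is a fixed
smooth function on $\Gamma$, equal to $1$ on one of the $N$ disjoint preimage
arcs and $0$ on the others. Summing, we see that composition with $\phi$ is
bounded in the $H^{1/2}$ norm. Subtract the mean on each circle and apply
Lemma \ref{lqs}.
\end{proof}

\begin{lemma}
We have $Y\cong T(\Sigma)$.
\end{lemma}

\begin{proof}
Denote the data of $T(\Sigma)$ by primes. For $h\in\A$, the function $\hat h$
is the harmonic extension of a function in $H^{1/2}(\partial\Sigma)$, so it has
finite Dirichlet integral. Thus $\A\subset E'$. By Lemmas \ref{lann} and
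\ref{ldense}, $E\subset E'$ and $\Omega'\subset\Omega$.

Let $w\in W$ be continuous and integral. Then $a=\e(w)$ is a unit of $\A$, and
\begin{equation}\label{ewp}
w'=\frac{d\hat a}{2\pi i\,\hat a}\in W'
\end{equation}
is integral, with $\beta'(w')=\beta(w)$ and $\e'(w')=a$. Such elements $w$,
together with $\iota E$, span $W$. Hence $\Omega=\Omega'$ and $E=E'$. Since
$K=E\cap\overline E$, the blocks agree.

Both varieties are reduced, so $(\beta')^{-1}\beta:W\to W'$ is a topological
isomorphism. Extend it to a real isomorphism $\Phi:U\to U'$. Then
$\beta'\Phi=\beta$, $\Phi\iota=\iota'$ on $E$, and $\Phi w=w'$ in \eqref{ewp}.
Taking real parts, we get $\Phi\iota=\iota'$ on $\re E$ and on the functions
$\log|a|$. These span $H_\R$ by \eqref{eell}, so $\Phi\iota=\iota'$ on $V_0$.

By \eqref{ebeta}, $\Phi$ preserves $S$ whenever one argument lies in $\iota H$.
Since $U_\C=\iota H+W$, and $W$, $W'$ are isotropic, $\Phi$ is symplectic.
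Every integral element has the form $\iota f+w$ with $f\in H$ and $w$ as
above. So $\Phi U_\Z\subset U'_\Z$ and $\e'\Phi=\e$. By Lemma \ref{lid}, $\Phi$
is an isomorphism.
\end{proof}

It remains to show that $T$ is fully faithful. Let $\Sigma_1$ be any
quasisymmetric worldsheet without closed components whose Jacobian has the
algebra $\A$. Write $\tilde h$ for the holomorphic extension of $h\in\A$ to
$\Sigma_1$. Then $\tilde F$ is a proper map of degree $N$ to the disk. With $g$
as in Lemma \ref{lsurf}, the maximum principle gives
$P_g(\tilde F,\tilde g)=0$. So $(\tilde F,\tilde g)$ lifts to a holomorphic
map, over the disk, from the interior of $\Sigma_1$ to $X$. This map is
bijective on the fibres near the boundary fibre on which $g$ is injective, and
is therefore biholomorphic. By \eqref{elag}, it pulls $\hat h$ back to
$\tilde h$. Since $\A$ separates points, its extension to the boundary respects
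the parametrizations.

Now let $\Phi:T(\Sigma_1)\to T(\Sigma_2)$ be an isomorphism. After relabelling,
it is the identity on $\Gamma$, and the two algebras $\A$ coincide. So there is
an isomorphism $\Sigma_1\to\Sigma_2$ respecting the parametrizations. It is
unique, being prescribed on the boundary. It induces $\Phi$, because every
isomorphism commutes with $\beta$, which is injective on $W$. This completes
the proof of Theorem \ref{tmain}.

\section{Analytic worldsheets and the universal Schottky locus}\label{sa}

We return to the original map \eqref{eT}.

\begin{theorem}\label{tan}
The map $T$ is an equivalence from the groupoid of analytic worldsheets without
closed components to the groupoid of analytic open abelian varieties in which
$\beta$ is injective on $W$ and $\iota\,\e(w)\in W$ for every integral
$w\in W$ and every representative of $\e(w)$.
\end{theorem}

\begin{proof}
By Theorem \ref{tmain} and Remark \ref{ran}, only essential surjectivity needs
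proof. Let $Y^{an}$ satisfy the conditions, and let $Y$ be its completion. The
elements of $\ker\beta$ are analytic, so $Y$ is reduced. Since $W^{an}$ is
dense in $W$ and $\cP$ is finite-dimensional, $\per(W^{an})=\cP_\C$ and
$E^{an}$ is dense in $E$.

Differentiating $e^{tf}$ shows that $E^{an}$ is an algebra. So
$\int fg\,\omega=0$ for $f,g\in E^{an}$ and $\omega\in\beta(W^{an})$. This
expression is continuous in $f,g\in L^2$, so it vanishes for $f,g\in\A$. These
$\omega$ are dense in $\Omega$, whence $\A$ is a closed subalgebra of $B$.
Every continuous integral element of $W$ is an analytic integral element of
$W$ plus an element of $\iota\A$. So $Y$ is exponential, and
$Y\cong T(\Sigma)$ for the worldsheet $(\Sigma,\phi)$ of Lemma \ref{lsurf}.

We must show that $\phi$ is an analytic diffeomorphism. Let $x\in\Gamma$, and
use an oriented analytic coordinate centered at $x$. Since
$U^{an}_\C=W^{an}\oplus\overline{W^{an}}$, there is a $w\in W^{an}$ such that
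$f=p(w)$ has $f'(x)\ne0$. So $f$ extends to a local biholomorphism. Let
$\hat f$ be the local primitive of $w$ near $\phi(x)$ with
$\hat f\circ\phi=f$. The holomorphic function $\psi=f^{-1}\circ\hat f$ has the
real boundary values $\phi^{-1}$, so it extends by reflection. In a suitable
half-disk coordinate $\xi$, we have $\psi=\xi^m$, and $m$ is odd because
$\phi^{-1}$ is injective.

Suppose that $m\ge3$. For $h\in E^{an}$, we have $\hat h=h\circ\psi$ near
$\xi=0$. By analytic continuation,
$$\hat h(\xi)=\hat h(e^{2\pi i/m}\xi)$$
on the whole sector $0<\arg\xi<\pi-2\pi/m$ of the half-disk. By density, the
same holds for $\hat F$. But $\hat F$ is injective near $\phi(x)$. Hence $m=1$.
\end{proof}

Now take one outbound circle and $V^\perp=0$, so that
$U=H^{1/2}(S^1,\R)/\R$. Let $W_+$ be the polarization spanned by the positive
Fourier modes. Its orbit under quasisymmetric homeomorphisms is the
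\emph{universal Schottky locus} of \cite{NS}.

\begin{corollary}\label{cNS}
For a polarization $W=E/\C$ of $H^{1/2}(S^1,\R)/\R$, the following are
equivalent.
\begin{enumerate}
\item[(a)] $W$ lies in the universal Schottky locus.
\item[(b)] $W$ is closed under multiplication, in the sense that $fg\in E$
whenever $f,g\in E$ and $fg\in H^{1/2}$.
\item[(c)] The square of every continuous function in $E$ lies in $E$.
\end{enumerate}
\end{corollary}

\begin{proof}
Property (b) holds for $W_+$. By (H1), composition with a quasisymmetric map
commutes with Lipschitz functions of several variables, such as the distance to
the quadric $z_3=z_1z_2$. It therefore preserves the relation $h=fg$, and (a)
implies (b). Clearly (b) implies (c). Under (c), $\A$ is a closed subalgebra of
$B$. Here $\cP=0$ and $\beta$ is injective, so $Y$ is reduced and exponential.
The worldsheet given by Theorem \ref{tmain} is connected, with one boundary
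circle and genus $0$. Hence it is a disk.
\end{proof}

The criterion also passes to limits. Fix a frame, and topologize its
polarizations by the operator norm of the projection $\Pi$ onto $\overline W$
along $W$.

\begin{corollary}
The Jacobians form a closed subset of the space of reduced polarizations.
\end{corollary}

\begin{proof}
Let $W_n\to W$, with $W_n$ exponential and $W$ reduced. For large $n$, the map
$\Pi\Pi_n$ has kernel $W_n$. By Lemmas \ref{lann} and \ref{ldense},
$\Pi\iota:B\to\overline W$ is onto. So for large $n$ the maps $\Pi\Pi_n\iota$
are onto, with uniform bounds on preimages. Given a continuous integral
$w\in W$, we can therefore find $f_n\to0$ in $B$ with $w+\iota f_n\in W_n$.
Then $\iota(\e(w)e^{2\pi if_n})\in W_n$, and in the limit $\e(w)\in E$.
\end{proof}

\begin{remark}
In positive genus, closure under multiplication does not suffice. Take the
Jacobian of a connected surface of positive genus with boundary, and replace
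$V^\perp_\Z$ by a different unimodular lattice in $V^\perp$. The result is
reduced and has the same algebra $\A$. If it were a Jacobian, the argument at
the end of Section \ref{sw} would make it isomorphic to the original, by an
isomorphism commuting with $\beta$. Such an isomorphism is the identity of $U$,
which does not preserve $U_\Z$.
\end{remark}

\begin{remark}
A closed component can be cut along a circle. So by Theorems \ref{tglue} and
\ref{tmain}, a bounded open abelian variety is the Jacobian of a quasisymmetric
worldsheet, with closed components allowed, exactly when it is obtained by
gluing from a reduced exponential one.
\end{remark}

\end{document}
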